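\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Lk}{\mathrm{Lk}}

\title{Generators and Cells of $k$-Nonnegative Matrices for Every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The invertible $n\times n$ matrices whose minors of order at most $k$ are nonnegative form a semigroup. Chepuri, Kulkarni, Suk and Tang found parametrized generators and a Bruhat-like decomposition for it when $k=n-1$, and for its unitriangular part when $k=n-2$. We obtain both for every $k$, by classifying and parametrizing the $k$-irreducible matrices and giving each matrix a unique normal factorization. In the unitriangular case the cells defined by vanishing minors are always open balls. For $k\ge2$ they make the link of the identity a CW-complex exactly when $k=2$ or $k\ge n-2$, although this link is always a closed ball. The full semigroup has the homotopy type of $O(n-k)$.
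\end{abstract}
\maketitle

\section{Introduction}

A real matrix is \emph{totally nonnegative} when none of its minors is negative. It is \emph{$k$-nonnegative} when this is required only of the minors of order at most $k$, and \emph{$k$-positive} when those minors are positive. We write $G_k$ for the semigroup of invertible $k$-nonnegative $n\times n$ matrices and $U_k$ for its upper unitriangular part.

The case $k=n$ is classical. The semigroup $G_n$ is generated by diagonal matrices and Chevalley generators, and factorizations divide it into cells indexed by pairs of permutations \cite{Lus,FZ}. The cells of $U_n$ make the link of the identity a regular CW-complex \cite{Her}. Chepuri, Kulkarni, Suk and Tang \cite{CKST} began the corresponding theory for smaller $k$. They showed that $G_k$ is generated by the Chevalley generators and the \emph{$k$-irreducible} matrices, from which no Chevalley generator can be removed. They parametrized these matrices for $G_{n-1}$ and $U_{n-2}$ and built cells from the resulting factorizations. For general $k$ they left three problems: to describe the $k$-irreducible matrices, to decide whether the cells of $U_{n-2}$ and their closure poset extend to $U_k$, and to decide whether $G_k$ has exactly two components.

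Other work treats parts of this picture. Totally nonnegative matrices with prescribed vanishing minors form cells \cite{Pos}, which can be recognized from one minor per entry \cite{LL}. There is a test for $k$-positivity using $n^2$ solid minors \cite[Theorem 2.3]{FJS}, and further tests come from cluster algebras \cite{BCM}. Adm and Garloff \cite{AG} characterize the matrices of negative determinant in $G_{n-1}$. We know of no earlier parametrized generators or cell decomposition for general $k$.

This paper solves the three problems. We call the set of nonzero solid minors of order at most $k$ the \emph{profile} of a matrix. The possible profiles are described by four local rules, and the matrices with a given profile have a subtraction-free parametrization by an open orthant (Theorem~\ref{thm:cells}). A combinatorial condition on the profile decides $k$-irreducibility (Theorem~\ref{thm:irr}). This gives parametrized generators of $G_k$ and $U_k$, in a number of families bounded in terms of $n-k$ alone. Every matrix has a unique normal factorization into these generators, and the parameter map of each normal word is a homeomorphism onto its image (Theorem~\ref{thm:normal}).

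Thus the cells extend to every $k$. The closure poset does not: for $k\ge2$, closures of the cells of $U_k$ are unions of cells if and only if $k=2$ or $k\ge n-2$ (Theorem~\ref{thm:closure}). For $k=n-2$ our proof also supplies boundary cells that are missing from \cite{CKST}. Finally, the link of the identity in $U_k$ is a closed ball for all $k\ge 2$, and $G_k$ is homotopy equivalent to $O(n-k)$, so it has two components whenever $k<n$ (Theorems~\ref{thm:ball} and~\ref{thm:homotopy}).

Two limits should be stated. We do not claim that the generating sets are minimal, and we give normal forms in place of a list of defining relations. Also, for $G_k$ the parameters giving singular matrices must be removed from each orthant, so the pieces of $G_k$ need not be balls.

Section~\ref{sec:prelim} recalls background and characterizes $k$-nonnegativity by solid minors. Section~\ref{sec:fact} contains the parametrizations, generators and normal forms. Section~\ref{sec:cells} treats closures and topology. Results of \cite{CKST} are numbered as in its first arXiv version.

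\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

Throughout, $n\ge2$ and $1\le k\le n$. We write $[a,b]=\{a,\dots,b\}$ and $[n]=[1,n]$. Sets of equal size are compared termwise, after sorting. The \emph{spread} of a set $I$ is $\max I-\min I$.

A \emph{position} of order $r$ is a pair $A=(I,J)$ of $r$-subsets of $[n]$. The corresponding minor $|X_{I,J}|$ of a matrix $X$ is written $\Delta(A)$ or $\Delta_{I,J}$, and the empty minor is $1$. Deleting the last row and last column of $A$ leaves its corner $A^\NW$, of order $r-1$. The corners $A^\NE$, $A^\SW$, $A^\SE$ are defined in the same way, and $A^\circ=(A^\NW)^\SE$. A position is a \emph{square}, and its minor is \emph{solid}, if $I$ and $J$ are intervals. The \emph{offset} of a square is $\min J-\min I$, and the square \emph{ends at} $(\max I,\max J)$.

We use three classical identities (see \cite[Chapter 1]{FJ}). Given $(I,J)$, let $B_{pq}=\Delta_{I\cup p,J\cup q}$ for $p\notin I$ and $q\notin J$. Sylvester's identity says that
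\begin{equation}\label{eq:syl}
|B_{P,R}|=\Delta_{I,J}^{|P|-1}\,\Delta_{I\cup P,\,J\cup R}.
\end{equation}
A special case is the condensation formula
\begin{equation}\label{eq:cond}
\Delta(A^\NW)\Delta(A^\SE)=\Delta(A)\Delta(A^\circ)+\Delta(A^\NE)\Delta(A^\SW).
\end{equation}
Next, let $a=\min I$, $b=\max I$ and $L=I\setminus\{a,b\}$. Let $p$ be a \emph{gap} of $I$, that is, an element of $[a,b]\setminus I$. If $J'$ is $J$ with one element deleted, Fekete's identity says that
\begin{equation}\label{eq:fek}
\Delta_{I,J}\,\Delta_{L\cup p,J'}=\Delta_{L\cup\{a,p\},J}\,\Delta_{L\cup b,J'}+\Delta_{L\cup\{p,b\},J}\,\Delta_{L\cup a,J'}.
\end{equation}
The row sets $L\cup\{a,p\}$ and $L\cup\{p,b\}$ have smaller spread than $I$. We also use the \emph{bordering rule}: a matrix has rank $r$ if some minor of order $r$ is nonzero and all minors of order $r+1$ containing it vanish.

The Chevalley generator $e_i(t)$ is the identity matrix with $t$ placed in entry $(i,i+1)$, and $f_i(t)$ is its transpose. Let $B^-$ be the group of invertible lower triangular matrices. For $w\in S_n$ and $X\in B^-wB^-$, the \emph{corner ranks} $\operatorname{rank}X_{[1,i],[j,n]}$ equal those of the permutation matrix $w$. We have $u\le w$ in Bruhat order exactly when each corner rank of $u$ is at most that of $w$ \cite[Theorem 2.1.5]{BB}.

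\begin{theorem}[\cite{Lus}; see also \cite{BFZ}]\label{thm:lus}\hfill
\begin{enumerate}[label=(\alph*)]
\item For a reduced word $(i_1,\dots,i_\ell)$ of $w$, the set $U(w)=U_n\cap B^-wB^-$ consists of the products $e_{i_1}(t_1)\cdots e_{i_\ell}(t_\ell)$ with all $t_j>0$. Its closure consists of these products with all $t_j\ge0$, and equals $\bigcup_{u\le w}U(u)$.
\item Let $N$ have ones on the superdiagonal and zeros elsewhere, and let $t>0$. Every minor of $E_t=\exp(t(N+N^T))$ is positive, and so is every minor $\Delta_{I,J}$ of $\exp(tN)$ with $I\le J$.
\end{enumerate}
\end{theorem}

By the Cauchy--Binet formula, the same minors vanish at all points of $U(w)$.

\subsection{Equivalent Conditions in Terms of Solid Minors}

It is convenient to work in a set somewhat larger than $G_k$. Let $P_k$ be the set of $k$-nonnegative $n\times n$ matrices, possibly singular, whose principal minors of order less than $k$ are positive.

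\begin{lemma}\label{lem:principal}
Let $X$ be $k$-nonnegative. If $X$ is invertible, or if its solid principal minors of order less than $k$ are positive, then $X\in P_k$.
\end{lemma}
\begin{proof}
We may assume $k\ge2$. If $X$ is invertible, some product $\prod_i x_{i,\sigma(i)}$ is positive. Undoing an inversion of $\sigma$ cannot decrease it, so the diagonal of $X$ is positive. If $\Delta_{I,I}>0$ and $|I|\le k-2$, the matrix $B$ built on $(I,I)$ in \eqref{eq:syl} is invertible and $2$-nonnegative, so its diagonal is positive too. Induction on $|I|$ finishes this case.

Under the second hypothesis, use induction on the size of $I$ and then on its spread. Take $a,b,p,L$ as in \eqref{eq:fek} and build $B$ on $(L,L)$. Since $B$ is $2$-nonnegative and its principal minors on $\{a,p\}$ and $\{p,b\}$ are positive,
\[
B_{ab}B_{ba}B_{pp}^2\le (B_{ap}B_{pa})(B_{pb}B_{bp})<B_{aa}B_{bb}B_{pp}^2 .
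\]
Hence $\Delta_{I,I}>0$.
\end{proof}

In particular $G_k\subseteq P_k$. Applying the lemma to a submatrix gives a property we call \emph{heredity}: if $X$ is $k$-nonnegative, $A$ has order at most $k$, and $\Delta(A)>0$, then $\Delta(A^\NW)>0$ and $\Delta(A^\SE)>0$.

The next proof uses an inequality that is known for totally nonnegative matrices \cite{Ska}.

\begin{lemma}\label{lem:convex}
Let $X\in P_k$, and let $I\le H\le I'$ have size $s<k$. If $\Delta_{I,J}>0$ and $\Delta_{I',J}>0$, then $\Delta_{H,J}>0$.
\end{lemma}
\begin{proof}
The positions of order $s$ form a distributive lattice under termwise comparison. We claim that
\[
\Delta(A)\Delta(A')\le\Delta(A\wedge A')\Delta(A\vee A').
\]
Replacing $X$ by $E_tXE_t$ and letting $t\to0$, we may assume that all minors of order $s$ are positive. By telescoping, it is then enough to treat the case in which $A$ and $A'$ each arise from $A\wedge A'$ by raising one index by one. If one is a row index and the other a column index, the claim is \eqref{eq:syl} together with the nonnegativity of a minor of order $s+1$. If they are two row indices $a<b$, it follows from the Pl\"ucker relation
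\[
\langle a,b\rangle\langle a+1,b+1\rangle=\langle a,a+1\rangle\langle b,b+1\rangle+\langle a,b+1\rangle\langle a+1,b\rangle,
\]
in which the common rows and the columns are suppressed. Two column indices are treated in the same way.

So the positions with positive minor form a sublattice. It contains $(H,H)$, and hence also $((I,J)\vee(H,H))\wedge(I',J)=(H,J)$.
\end{proof}

\begin{definition}
A \emph{profile} is a set $\Sigma$ of squares of orders $1,\dots,k$ obeying the following rules.
\begin{enumerate}[label=(P\arabic*)]
\item Every square of offset $0$ and order less than $k$ is in $\Sigma$.
\item Let $Q\in\Sigma$ have order less than $k$. If its offset is positive, its translates one step down and one step left are in $\Sigma$. If its offset is negative, its translates one step up and one step right are in $\Sigma$.
\item If $Q\in\Sigma$, then $Q^\NW,Q^\SE\in\Sigma$.
\item If $Q\notin\Sigma$ has order at most $k$ and $Q^\NW,Q^\SE\in\Sigma$, then $Q^\NE,Q^\SW\in\Sigma$.
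\end{enumerate}
Conditions of the form $A\in\Sigma$ are regarded as true when $A$ is empty. A square satisfying the hypothesis of (P4) is a \emph{hole} of $\Sigma$. For a matrix $X$, let $\Sigma(X)$ be the set of squares of orders $1,\dots,k$ with nonzero minor.
\end{definition}

The following is a version of the shadow principle of de Boor and Pinkus \cite{dBP,Pin}. It makes no assumption on signs, which will let us apply it before nonnegativity is known.

\begin{lemma}\label{lem:shadow}
Let $\Sigma$ be a profile and let $Y$ be a $p\times q$ matrix, $p,q\le n$. Suppose that a square of order less than $k$ in $Y$ has nonzero minor exactly when it is in $\Sigma$. Let $Z=(I,J)\notin\Sigma$ be a square in $Y$ of order $s<k$ and positive offset. Then its \emph{shadow} $Y_{[1,\max I],[\min J,q]}$ has rank less than $s$. The transposed statement holds for negative offset.
\end{lemma}
\begin{proof}
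By (P2), no translate of $Z$ upward or rightward is in $\Sigma$. This settles $s=1$. For $s\ge2$ we use induction on the size of the shadow. The shadows of $Z^\NW$ and $Z^\SE$ are obtained from that of $Z$ by deleting one row or one column, so we are done if either is outside $\Sigma$.

Otherwise $Z^\NE\in\Sigma$ by (P4). Consider a minor of order $s$ in the shadow that contains $Z^\NE$. Either it is $\Delta(Z)$, or it lies in the shadow of the translate of $Z$ one step up or one step right. In each case it vanishes, so the bordering rule gives rank $s-1$.
\end{proof}

\begin{theorem}\label{thm:test}
An $n\times n$ matrix $X$ belongs to $P_k$ if and only if its solid minors of order at most $k$ are nonnegative and $\Sigma(X)$ is a profile.
\end{theorem}
\begin{proof}
Let $X\in P_k$. Then (P1) holds by definition, (P3) by heredity, and (P4) by \eqref{eq:cond}. The vertical moves in (P2) follow from Lemma~\ref{lem:convex} applied to $Q=(I,J)$ and $(J,J)$, and the horizontal moves follow by transposition.

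For the converse we use induction on $k$, the case $k=1$ being trivial. Thus $X$ is $(k-1)$-nonnegative. We first show that $\Delta_{I,J}\ge0$ when $J$ is an interval of size $k$, by induction on the spread of $I$. If $I$ is not an interval, take $a,b,p,L$ as in \eqref{eq:fek}. If $X_{L\cup p,J}$ has independent rows, choose $J'$ with $\Delta_{L\cup p,J'}>0$, and \eqref{eq:fek} gives $\Delta_{I,J}\ge0$.

Otherwise let $C=\{c_1<\dots<c_s\}\subseteq L\cup p$ be a minimal dependent set of rows of $X_{[n],J}$, so that $s<k$. We claim that $X_{[c_1,c_s],J}$ has rank $s-1$. This is clear for $s=1$. For $s\ge2$, any $s-1$ of the rows in $C$ span the same space, so there is $J_0\subset J$ with $\Delta_{C\setminus c,J_0}>0$ for all $c\in C$. Apply \eqref{eq:fek} to the zero minor $\Delta_{C,J_0\cup j}$, where $j\in J\setminus J_0$, with $J'=J_0$ and any gap $q$ of $C$. Both terms on the right are nonnegative, so $\Delta_{(C\setminus c_s)\cup q,J_0\cup j}=0$. The bordering rule proves the claim.

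It follows that no square of order $s$ in $[c_1,c_s]\times J$ is in $\Sigma(X)$. The offsets of these squares form an interval of integers, which avoids $0$ by (P1). If they are positive, Lemma~\ref{lem:shadow} shows that $X_{[1,c_s],J}$ has rank less than $s$. But $I\cap[1,c_s]$ contains $(C\setminus p)\cup a$, which has at least $s$ elements, so $\Delta_{I,J}=0$. If they are negative, use $[c_1,n]$ and $(C\setminus p)\cup b$ instead.

Now consider $E_tX$ with $t>0$. By Cauchy--Binet and (P1), its minors on consecutive columns are positive in orders less than $k$ and nonnegative in order $k$. The transpose of \eqref{eq:fek} extends this to all column sets, by induction on order and spread. Letting $t\to0$ shows that $X$ is $k$-nonnegative, and Lemma~\ref{lem:principal} gives $X\in P_k$.
\end{proof}

\section{Factorizations}\label{sec:fact}

We first parametrize the matrices with a given profile. We then decide which profiles give generators, and assemble the generators into normal forms.

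\subsection{Parametrizations}

Let $V(\Sigma)=\{X\in P_k:\Sigma(X)=\Sigma\}$. By Theorem~\ref{thm:test}, every matrix of $P_k$ lies in $V(\Sigma)$ for exactly one profile $\Sigma$.

\begin{definition}
A square $Q\in\Sigma$ is \emph{basic} if it has order $k$, or meets the first row or column, or if its translate one step up and one step left, along its diagonal, is not in $\Sigma$. Let $\mathcal B(\Sigma)$ be the set of basic squares.
\end{definition}

When $\Sigma$ contains all squares, the basic minors are the $n^2$ minors of the test in \cite[Theorem 2.3]{FJS}. We call a function \emph{subtraction-free} if it is a quotient of nonzero polynomials with nonnegative coefficients.

\begin{theorem}\label{thm:cells}
For every profile $\Sigma$, the basic minors give a homeomorphism $V(\Sigma)\to\R_{>0}^{\mathcal B(\Sigma)}$. Write $y\mapsto M_\Sigma(y)$ for its inverse. Each minor of $M_\Sigma(y)$ of order at most $k$ is either identically zero or subtraction-free in $y$.
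\end{theorem}
\begin{proof}
Let $Q_{ij}$ be the largest square $Q$ of order at most $k$ that ends at $(i,j)$ and has $Q^\NW\in\Sigma$. By (P3), the basic squares are exactly the $Q_{ij}$ that lie in $\Sigma$.

Given $y$, we fill in a matrix row by row, from left to right, while maintaining this property:
\begin{itemize}
\item[($*$)] each completed square of order at most $k$ has subtraction-free minor if it is in $\Sigma$, and zero minor if it is not.
\end{itemize}
The coefficient of $x_{ij}$ in $\Delta(Q_{ij})$ is $\Delta(Q_{ij}^\NW)>0$. So there is a unique $x_{ij}$ that makes $\Delta(Q_{ij})$ equal to $y_{Q_{ij}}$ if $Q_{ij}\in\Sigma$, and equal to $0$ otherwise. We must check ($*$) for the other squares ending at $(i,j)$.

For the smaller squares we descend in order. Suppose ($*$) holds for a square $R\subseteq Q_{ij}$ of order at least $2$ ending at $(i,j)$. By (P3) we have $R^\NW,R^\circ\in\Sigma$, so \eqref{eq:cond} can be solved for $\Delta(R^\SE)$. If $R\in\Sigma$, or if $R^\NE,R^\SW\in\Sigma$, the result is subtraction-free, and $R^\SE\in\Sigma$ by (P3) or (P2) respectively. Otherwise the result is zero, and $R^\SE\notin\Sigma$ by (P4).

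Now let $R$ end at $(i,j)$ and have order at most $k$ but greater than the order $s$ of $Q_{ij}$. Then $R^\NW\notin\Sigma$, so $R\notin\Sigma$. The square $Z$ of order $s$ ending at $(i-1,j-1)$ is also outside $\Sigma$, by the maximality of $Q_{ij}$, and its offset is nonzero by (P1). If the offset is positive, Lemma~\ref{lem:shadow} applied to $X_{[i-1],[j]}$ shows that $X_{[i-1],[j-s,j]}$ has rank less than $s$. Hence the last $s+1$ columns of $R$ are dependent and $\Delta(R)=0$. Negative offset is treated in the same way using $X_{[i],[j-1]}$.

By Theorem~\ref{thm:test}, the finished matrix $M_\Sigma(y)$ lies in $V(\Sigma)$. Every matrix of $V(\Sigma)$ is recovered from its basic minors by the same recursion, so the two maps are inverse to each other. Both are continuous.

It remains to treat a position $A=(I,J)$ that is not a square. We use induction on order and then on the sum of the spreads of $I$ and $J$. By symmetry, assume that $I$ has a gap $p$. If $\Delta(A^\NW)$ or $\Delta(A^\SE)$ is zero, so is $\Delta(A)$, by heredity. Otherwise $\Delta(A^\circ)>0$. If now $\Delta(A^\NE)$ or $\Delta(A^\SW)$ is zero, \eqref{eq:cond} shows that $\Delta(A)$ is subtraction-free. If all four corners are positive, put $J'=J\setminus\min J$. In the notation of \eqref{eq:fek} we have $L\cup a\le L\cup p\le L\cup b$, so $\Delta_{L\cup p,J'}>0$ by Lemma~\ref{lem:convex}. Solving \eqref{eq:fek} for $\Delta(A)$ completes the induction.
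\end{proof}

So every profile occurs, and the profile of a matrix in $P_k$ determines which of its minors of order at most $k$ vanish.

Call $\Sigma$ \emph{triangular} if it contains every square of offset $0$ and order at most $k$, and no square of negative offset. Then $V(\Sigma)$ consists of upper triangular matrices, and the unitriangular ones are those with all $\Delta(Q_{ii})=1$. We denote this subset by $U(\Sigma)$ and call it a \emph{cell} of $U_k$.

\begin{corollary}\label{cor:cells}
The cells $U(\Sigma)$, for triangular profiles $\Sigma$, partition $U_k$. Each is homeomorphic to an open ball of dimension $|\mathcal B(\Sigma)|-n$.
\end{corollary}

\subsection{Generators}

There are $4(n-1)$ ways to multiply by a Chevalley generator. We call them \emph{operations} and write them as $X\mapsto g_t(X)$. A hole of $\Sigma$ \emph{blocks} an operation under the condition in the following table.
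\begin{center}
\begin{tabular}{c|l|l}
$g_t(X)$ & the hole has & its translate is in $\Sigma$ after one step\\ \hline
$e_i(t)X$ & last row $i$ & down\\
$f_i(t)X$ & first row $i+1$ & up\\
$Xe_i(t)$ & first column $i+1$ & left\\
$Xf_i(t)$ & last column $i$ & right
\end{tabular}
\end{center}
The four kinds are exchanged by transposition and by reversing the order of both rows and columns.

An operation either fixes the minor at a position $A$, or \emph{moves} $A$, replacing $\Delta(A)$ by $\Delta(A)+t\Delta(A')$. For $e_i(t)X$, the moved positions are those containing row $i$ but not row $i+1$, and $A'$ is $A$ with row $i$ replaced by row $i+1$. The position $A'$ is never moved. By Theorem~\ref{thm:cells}, for $X\in V(\Sigma)$ and $t>0$ the profile of $g_t(X)\in P_k$ depends only on $g$ and $\Sigma$. We call it $g\Sigma$. It contains $\Sigma$, and $g(g\Sigma)=g\Sigma$.

\begin{lemma}\label{lem:block}
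For $X\in V(\Sigma)$ and an operation $g$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $g_{-t}(X)$ is $k$-nonnegative for some $t>0$;
\item $g\Sigma=\Sigma$;
\item no hole of $\Sigma$ blocks $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a moved position $A$ of order at most $k$ \emph{bad} if $\Delta(A)=0<\Delta(A')$. Condition (a) says that no position is bad, and (b) says that no square is bad. These are equivalent: under (b), the same minors of order at most $k$ vanish at $X$ and at $g_1(X)$, by Theorem~\ref{thm:cells}.

To compare (b) and (c), we may take $g_t(X)=e_i(t)X$. We claim that a bad square $Q$ of least order is a hole. This is clear in order $1$. In higher order, heredity applied to $Q'$ shows that the minors at $Q^\NW=(Q')^\NW$ and $(Q^\SE)'=(Q')^\SE$ are positive. Since $Q^\SE$ is not bad, $Q^\SE\in\Sigma$, and the claim follows.

Finally, let $Q$ be any hole with last row $i$, and let $Q^\downarrow$ be its downward translate. In order $1$ we have $Q'=Q^\downarrow$. In higher order, \eqref{eq:fek} applied to $Q'$ and the gap $i$ gives
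\[
\Delta(Q')\Delta(Q^\SW)=\Delta(Q^\downarrow)\Delta(Q^\NW).
\]
Both corners are in $\Sigma$, so $Q$ is bad exactly when $Q^\downarrow\in\Sigma$.
\end{proof}

Following \cite{CKST}, a matrix of $G_k$ is \emph{$k$-irreducible} if it is not of the form $g_t(X)$ with $t>0$ and $X\in G_k$. We call a profile \emph{irreducible} if each operation is blocked by one of its holes. Theorem~\ref{thm:cells} and Lemma~\ref{lem:block} give the classification at once.

\begin{theorem}\label{thm:irr}
The $k$-irreducible matrices are exactly the invertible matrices $M_\Sigma(y)$, where $\Sigma$ is an irreducible profile and $y\in\R_{>0}^{\mathcal B(\Sigma)}$. Each has a unique expression of this form.
\end{theorem}

\begin{example}\label{ex:band}
Let $2\le k\le n-2$. Let $\Pi$ consist of the squares of order at most $k$ with offset $0$, $1$ or $2$. Obtain $\Theta$ from $\Pi$ by removing the $n-k$ squares of order $k$ and offset $1$. Both are triangular profiles, and
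\[
\dim U(\Pi)=2n-3,\qquad \dim U(\Theta)=n+k-3 .
\]
The holes of $\Theta$ are the removed squares and the entries of offset $-1$ or $3$. They block every operation, so $U(\Theta)$ is a family of generators. For $k=n-2$ it is the $(2n-5)$-parameter family of $T$-generators in \cite{CKST}. Using offsets $-1,0,1$ with $k=n-1$, and removing the squares of order $k$ and offset $0$, gives their $K$-generators up to scaling of rows.
\end{example}

\begin{example}
Let $n=4$ and $k=2$. For $0<a,b,c,d<1$ the matrices
\[
\begin{bmatrix}1&1&a&0\\1&1&1&b\\c&1&1&1\\0&d&1&1\end{bmatrix}
\]
share one irreducible profile. Its holes are the two zero entries and the three principal squares of order $2$. The determinant tends to $-1$ as $(a,b,c,d)\to(0,0,0,0)$ and to $1$ as $(a,b,c,d)\to(1,1,0,0)$. So already for $k=n-2$ a family of generators has singular members that must be excluded.
\end{example}

\begin{corollary}
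Let $d=n-k$. The $k$-irreducible matrices have at most $(d+1)^{2d}\,2^{(d+1)^2}$ different profiles.
\end{corollary}
\begin{proof}
Let $X$ be $k$-irreducible. Write its corner ranks as $\rho(i,j)=\#\{a\le i:\pi(a)\ge j\}$ with $\pi\in S_n$. For $i<k$, a hole blocking $e_i(t)X$ has order $s<k$, so its offset is positive by (P1) and (P2). If its first column is $j$, Lemma~\ref{lem:shadow} gives $\rho(i-1,j)=\rho(i,j)=s-1$, while $\rho(i+1,j)\ge s$. Hence $\pi(i)<j\le\pi(i+1)$. Thus $\pi$ increases on $[1,k]$, and by symmetry $\pi^{-1}$ increases on $[d+1,n]$.

Such a permutation is determined by its pairs $(a,\pi(a))$ with $a>k$ and $\pi(a)\le d$, which leaves at most $(d+1)^d$ choices. By Lemma~\ref{lem:shadow}, $\pi$ determines which squares of positive offset and order less than $k$ are in $\Sigma(X)$. The same count applies to negative offset, and there are $(d+1)^2$ squares of order $k$.
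\end{proof}

\subsection{Normal Forms}

Fix a total order on the operations. Consider a word $W=(\Sigma_0;g^1,\dots,g^\ell)$, where $\Sigma_0$ is an irreducible profile and $\ell\ge0$, and put $\Sigma_m=g^m\Sigma_{m-1}$. We call $W$ \emph{normal} if, for each $m\ge1$, we have $\Sigma_m\ne\Sigma_{m-1}$ and $g^m$ is the first operation that fixes $\Sigma_m$. The profiles strictly increase along a normal word, so there are finitely many normal words. Define
\[
x_W(y,t)=g^\ell_{t_\ell}\circ\dots\circ g^1_{t_1}\bigl(M_{\Sigma_0}(y)\bigr)
\]
for $t\in\R_{>0}^\ell$ and for those $y\in\R_{>0}^{\mathcal B(\Sigma_0)}$ with $\det M_{\Sigma_0}(y)\ne0$. We discard the words for which there is no such $y$.

\begin{theorem}\label{thm:normal}
Let $1\le k\le n$.
\begin{enumerate}[label=(\alph*)]
\item The images of the maps $x_W$, for normal words $W$, partition $G_k$, and each $x_W$ is a homeomorphism onto its image. In particular, $G_k$ is generated by the Chevalley generators and the families in Theorem~\ref{thm:irr}.
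\item Restrict to the normal words with $\Sigma_0$ triangular and no factor $f_i$, and to parameters with $M_{\Sigma_0}(y)\in U(\Sigma_0)$. The images are then open balls that partition $U_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $X\in G_k$, let $\varepsilon_g(X)$ be the minimum of $\Delta(A)/\Delta(A')$ over the moved positions of order at most $k$ with $\Delta(A')>0$. Such positions exist because $X$ has no zero row or column. For $t\ge0$, we have $g_{-t}(X)\in G_k$ exactly when $t\le\varepsilon_g(X)$, and
\[
\varepsilon_g(g_t(X))=\varepsilon_g(X)+t .
\]
By Lemma~\ref{lem:block}, $\varepsilon_g(X)>0$ exactly when $g$ fixes $\Sigma(X)$. By Theorem~\ref{thm:cells}, $\varepsilon_g$ is continuous on each set $V(\Sigma)\cap G_k$.

If $\Sigma(X)$ is irreducible, then $X$ is in the image of a word with $\ell=0$. Otherwise let $g$ be the first operation that fixes $\Sigma(X)$, and let $X'=g_{-\varepsilon_g(X)}(X)$. Then $\varepsilon_g(X')=0$, so $\Sigma(X')\subsetneq g\Sigma(X')=\Sigma(X)$. Induction on $|\Sigma(X)|$ gives a normal factorization of $X$.

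Conversely, let $X=x_W(y,t)$ with $W$ normal. Then $\Sigma(X)=\Sigma_\ell$, which is irreducible exactly when $\ell=0$. If $\ell\ge1$, this profile determines $g^\ell$. Moreover $t_\ell=\varepsilon_{g^\ell}(X)$, because $g^\ell$ does not fix $\Sigma_{\ell-1}$. Removing this factor and repeating, we recover $W$, $t$ and finally $y$. For fixed $W$ each step is continuous in $X$. This proves (a).

In a triangular profile the hole at entry $(i+1,i)$ blocks both operations that involve $f_i$. Removing a factor $e_i$ preserves unitriangularity. So (b) follows from (a) and Corollary~\ref{cor:cells}.
\end{proof}

\section{Bruhat-like Cells}\label{sec:cells}

We now ask how the cells $U(\Sigma)$ fit together, and what spaces $U_k$ and $G_k$ they help to describe.

\subsection{Preliminaries}

For unitriangular $X$ and $\lambda\ge0$, let $X^{(\lambda)}$ be the unitriangular matrix with entries $\lambda^{j-i}x_{ij}$ for $i<j$. For $\lambda>0$ this is conjugation by a positive diagonal matrix, so it preserves each cell. For $k\ge2$, the \emph{link of the identity} is
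\[
\Lk_k=\Bigl\{X\in U_k:\sum_i x_{i,i+1}=n-1\Bigr\}.
\]
Since $0\le x_{ij}\le x_{i,i+1}x_{i+1,j}$ for $i<j$, the link is compact, and each nonidentity element of $U_k$ has exactly one dilate in it.

\begin{lemma}\label{lem:tnn}
Let $X\in U(w)$ and $X'\in U_n$. If every solid minor that vanishes at $X$ vanishes at $X'$, then $X'\in\overline{U(w)}$.
\end{lemma}
\begin{proof}
Suppose $X'_{[1,i],[j,n]}$ has rank $s\ge1$. Let $Z$ be the square of order $s$ with last row $i$ and first column $j$. If its offset is at most $0$, this corner contains a principal square of order $s$. Otherwise Lemma~\ref{lem:shadow}, with $k=n$, shows that $\Delta(Z)$ is nonzero at $X'$, and hence at $X$. In both cases $X_{[1,i],[j,n]}$ has rank at least $s$. So $X'\in U(u)$ for some $u\le w$.
\end{proof}

\begin{lemma}\label{lem:jacobi}
Let $k=n-2\ge2$ and let $\Theta$ be as in Example~\ref{ex:band}. Suppose $Y\in U_n$ has $y_{ij}=0$ for $j>i+2$, and $|Y_{[2,n-2],[3,n-1]}|=0$. Then $Y\in\overline{U(\Theta)}$.
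\end{lemma}
\begin{proof}
Put $m=n-1$. Encode $Y$ by the symmetric tridiagonal $m\times m$ matrix $S$ with diagonal entries $y_{i,i+1}$ and off-diagonal entries $\sqrt{y_{i,i+2}}$. It has the same principal minors as $Y_{[1,n-1],[2,n]}$, so it is positive semidefinite. Write $\lambda[a,b]$ for the least eigenvalue of the principal submatrix on $[a,b]$. At $S$ we have $\lambda[1,m-1]=\lambda[2,m]=\lambda[2,m-1]=0$.

We use two standard facts about symmetric tridiagonal matrices with positive off-diagonal entries. Their eigenvectors have nonzero first and last coordinates, and deleting the first or last row and column strictly raises the least eigenvalue.

The matrix $S$ has a null vector supported in $[2,m-1]$. Split $S$ into diagonal blocks at its zero off-diagonal entries. By the first fact, some block $[u,v]$ with $2\le u\le v\le m-1$ is singular. Slightly increase the off-diagonal entries within $[1,u]$. Then $[1,v]$ becomes a block, and
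\[
\lambda[1,v]<\lambda[2,v]\le\lambda[u,v]=0 .
\]
The later blocks remain positive semidefinite, so $\lambda[1,m-1]<\lambda[2,m]$. The mirror-image perturbation gives the opposite inequality. Both inequalities survive a further small change that makes all off-diagonal entries positive.

On the segment between the two resulting matrices there is a matrix $S'$ with $\lambda[1,m-1]=\lambda[2,m]=\mu$. Then $S'-\mu I$ is as close to $S$ as we wish. Its two solid principal minors of order $m-1=k$ vanish, and the smaller ones are positive by the second fact. By Theorem~\ref{thm:test}, it encodes a matrix of $U(\Theta)$.
\end{proof}

\subsection{Cells of \texorpdfstring{$k$}{k}-nonnegative unitriangular matrices}

\begin{theorem}\label{thm:closure}
Let $2\le k\le n$.
\begin{enumerate}[label=(\alph*)]
\item If $k=2$ or $k\ge n-2$, then $\overline{U(\Sigma)}$ is the union of the cells $U(\Sigma')$ with $\Sigma'\subseteq\Sigma$, and the cells make $\Lk_k$ a CW-complex.
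\item If $3\le k\le n-3$, then the closure of some cell is not a union of cells, and the cells do not make $\Lk_k$ a CW-complex.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $\overline{U(\Sigma)}$ meets only cells with $\Sigma'\subseteq\Sigma$. For (a), fix such a $\Sigma'$ and a matrix $X'\in U(\Sigma')$. We must show that $X'\in\overline{U(\Sigma)}$.

Let $D=([1,n-1],[2,n])$ and $\delta=\Delta(D)$. In a unitriangular matrix, any other minor of order $n-1$ uses the last row or the first column, so it is zero or equals a minor of order $n-2$.

\emph{The case $k\ge n-1$.} Here $U_k=U_n$, and Lemma~\ref{lem:tnn} applies.

\emph{The case $k=2$.} We use a monomial map, as in the theory of toric cubes \cite{EHS}. For $a_i\ge0$ and $t_{pq}\in[0,1]$, where $q\ge p+2$, let $F(a,t)$ be the unitriangular matrix with
\[
x_{ij}=a_i\cdots a_{j-1}\prod_{[p,q]\subseteq[i,j]}t_{pq}\qquad(i<j).
\]
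For $j\ge i+2$ we have
\begin{equation}\label{eq:two}
x_{ij}\,x_{i+1,j-1}=t_{ij}\,x_{i,j-1}\,x_{i+1,j}.
\end{equation}
So the solid minors of order $2$ and positive offset are $(1-t_{ij})x_{i,j-1}x_{i+1,j}$. By Theorem~\ref{thm:test}, $F(a,t)\in U_2$. Its profile is constant on each open face of the polyhedron of parameters.

For $X\in U_2$ and $j\ge i+2$, call $(i,j)$ \emph{active} if $x_{i,j-1}x_{i+1,j}>0$. By (P2), $x_{i+1,j-1}>0$ if $(i,j)$ is active, and $x_{ij}=0$ if it is not. Induction on $j-i$ now gives $X=F(a,t)$, where $a_i=x_{i,i+1}$, and $t_{ij}$ is defined by \eqref{eq:two} at active pairs and is arbitrary elsewhere.

Write $X=F(a,t)$ for some $X\in U(\Sigma)$, and write $X'=F(a',t')$ with $t'_{ij}=t_{ij}$ at the pairs that are inactive for $X'$. Since $\Sigma'\subseteq\Sigma$, the condition $a_i=0$ forces $a'_i=0$, and $t_{ij}\in\{0,1\}$ forces $t'_{ij}=t_{ij}$. Thus $(a',t')$ is in the closure of the open face containing $(a,t)$, and $X'\in\overline{U(\Sigma)}$.

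\emph{The case $k=n-2$.} Let $p,q,r,c$ be the minors at $D^\NW,D^\SE,D^\NE,D^\circ$. A matrix of $U_k$ is totally nonnegative exactly when $\delta\ge0$, and \eqref{eq:cond} reads
\[
\delta c=pq-r .
\]
If $c=0$, then $p=q=r=0$ by heredity and this identity. Also $\delta=0$ in that case, by Lemma~\ref{lem:shadow} applied to $D^\circ$. It follows that a matrix of $U_k$ with $r=0$ is totally nonnegative and has $\delta>0$ exactly when $pq>0$. If $D^\NE\notin\Sigma$, we are therefore done by Lemma~\ref{lem:tnn}.

Assume $D^\NE\in\Sigma$. By (P3) and (P2), $\Sigma$ contains all squares of offset $2$, and all corners of $D^\NW$ and $D^\SE$. So
\[
\Sigma^+=\Sigma\cup\{D^\NW,D^\SE\}\qquad\text{and}\qquad\Sigma^-=\Sigma\setminus\{D^\NW,D^\SE\}
\]
are profiles, and $\Sigma^+$ contains all squares of offset $1$ and order at most $k$. Since $p,q,r$ are among the coordinates on $U(\Sigma^+)$, this cell contains a matrix with $\delta>0$. That matrix lies in some $U(w)\subseteq U(\Sigma^+)$.

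Suppose first that $c(X')>0$. The matrix $X''=e_{n-1}(t)X'e_1(t)$ is obtained by adding $t$ to the entries $(1,2)$ and $(n-1,n)$. Among solid minors this changes only those of offset $1$, and it adds $tc$ to both $p$ and $q$. For large $t$ we get $\delta(X'')>0$, so $X''$ is a limit of matrices $Z_m\in U(w)$, by Lemma~\ref{lem:tnn}.

Choose $p_m\to p(X')$ and $q_m\to q(X')$, each positive or zero as $\Sigma$ prescribes. Change the same two entries of $Z_m$ so that $p=p_m$ and $q=q_m$. The changed matrices converge to $X'$, because $c(X')>0$. Their minors of offset $1$ and order less than $k$ are still positive. Indeed, for $Q=([1,j],[2,j+1])$ with $j=k,k-1,\dots,2$ in turn, \eqref{eq:cond} gives
\[
\Delta(Q^\NW)\Delta(Q^\SE)\ge\Delta(Q^\NE)>0,
\]
where $\Delta(Q^\SE)$ has not changed. The other end is symmetric. By Theorem~\ref{thm:test}, the changed matrices lie in $U(\Sigma)$, as required. In particular, we have shown that $U(\Sigma^-)\subseteq\overline{U(\Sigma)}$.

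Suppose now that $c(X')=0$. Then $X'$ is totally nonnegative, so $X'\in\overline{U(w)}$. Since $r$ and $\delta$ are nonzero on $U(w)$, the corner ranks show that $w=v\alpha$, with lengths adding. Here $v\in S_{n-2}$, and $\alpha$ is the permutation matrix with ones at $(n,1)$, $(n-1,2)$ and all $(i,i+2)$. By Theorem~\ref{thm:lus}, $X'=AY$ with $A\in\overline{U(v)}$ and $Y\in\overline{U(\alpha)}$. The corner ranks of $\alpha$ and heredity give $U(\alpha)\subseteq U(\Pi)$.

Left multiplication by $\overline{U(v)}$ preserves $p,q,r,c$. Hence $c(Y)=0$, and $Y\in\overline{U(\Theta)}$ by Lemma~\ref{lem:jacobi}. By Theorem~\ref{thm:cells} for $k-1$, the same minors of order less than $k$ vanish on $U(\Theta)$ and on $U(\alpha)$. By Cauchy--Binet, this remains true for $U(v)U(\Theta)$ and $U(w)$. On $U(v)U(\Theta)$ we also have $p=q=0<r$, so $U(v)U(\Theta)\subseteq U(\Sigma^-)$. Therefore $X'\in\overline{U(\Sigma^-)}\subseteq\overline{U(\Sigma)}$.

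\emph{Characteristic maps.} We follow the method of Postnikov, Speyer and Williams \cite{PSW}. Let $\dim U(\Sigma)=d+1\ge1$. Dilation multiplies each coordinate of $U(\Sigma)$ by a positive power of $\lambda$. Setting one coordinate equal to $1$ and dilating into the link gives a homeomorphism $\R_{>0}^d\to U(\Sigma)\cap\Lk_k$. Its entries have the form $F_{ij}/F_0$, for polynomials with nonnegative coefficients. Let $S$ be the set of exponent vectors occurring in these polynomials. After multiplying them all by $\prod_i(1+y_i)$, we may assume that $S$ affinely generates $\mathbb Z^d$.

The map $y\mapsto[y^s]_{s\in S}$ embeds $\R_{>0}^d$ in real projective space. The moment map identifies the closure of its image with the convex hull of $S$, and the image with the interior \cite[\S4.2]{Ful}. On this closed ball, $F_0$ and the $F_{ij}$ are linear forms with no common zero. Since $\Lk_k$ is compact, the parametrization extends to a continuous map from the ball to $\Lk_k$. It is a homeomorphism from the interior onto the cell, so it sends the boundary into $\overline{U(\Sigma)}\setminus U(\Sigma)$. For a nonempty semialgebraic set $C$,
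\begin{equation}\label{eq:dim}
\dim(\overline C\setminus C)<\dim C
\end{equation}
by \cite[Proposition 2.8.13]{BCR}. So the boundary lands in cells of smaller dimension. This proves (a).

\emph{Proof of} (b). The map $X\mapsto X\oplus I$ sends cells onto cells, so we may assume $n=k+3$. Then $\dim U(\Theta)=2n-6$. Take $X\in U(\Theta)$, conjugate it by $\operatorname{diag}(\epsilon,\epsilon,\epsilon,1,\dots,1)$, and let $\epsilon\to0$. The limit $X'\in\overline{U(\Theta)}$ is $X$ with the entries $(2,4)$, $(3,4)$ and $(3,5)$ set to zero. It is block diagonal, with blocks of sizes $3$ and $k$, and it has $2n-6$ nonzero entries above the diagonal.

Perturb these entries slightly. A square of offset $1$ that uses row $3$ has zero minor, by the block structure. Any other square of offset $1$ lies in one block and has order at most $\max(2,k-1)<k$, so its minor is positive at $X'$ and stays positive. The minors of offset $2$ are products of entries. By Theorem~\ref{thm:test}, all these perturbations lie in the cell of $X'$, which therefore has dimension at least $2n-6$. This cell is different from $U(\Theta)$ and meets its closure, which is impossible for the corresponding cells of a CW-complex. By \eqref{eq:dim}, it is not contained in that closure.
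\end{proof}

\begin{remark}
For $k=n-2$, the list of boundary cells of the $T$-generators in \cite[Lemma 4.3.4]{CKST} is incomplete, because parameters may also tend to infinity. For $n=5$, in the notation of that paper,
\[
\lim_{\epsilon\to0}T\bigl((1,\epsilon),(\epsilon,1,1/\epsilon)\bigr)=e_1(1)\,e_3(\tfrac12)\,e_4(2)\,e_3(\tfrac12).
\]
The listed words all have length $4$ and contain the letter $2$, so $s_1s_3s_4s_3$ lies below none of them. By Lemma~\ref{lem:jacobi}, its whole cell is in the closure. It is a second middle element of the interval used in \cite[Remark 4.3.11]{CKST} to argue that the closure poset is not Eulerian. This is why we have proved the case $k=n-2$ independently.
\end{remark}

\subsection{Topology of the semigroups}

The spaces themselves behave well for every $k$. Both proofs below adapt the flow method of Galashin, Karp and Lam \cite{GKL}. The first follows their argument for $k=n$ closely.

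\begin{theorem}\label{thm:ball}
For $2\le k\le n$, the link $\Lk_k$ is homeomorphic to a closed ball of dimension $\binom n2-1$.
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the affine space of unitriangular matrices with superdiagonal sum $n-1$. For $0\le\lambda<1$, the map $\psi_\lambda(X)=\exp((1-\lambda)N)X^{(\lambda)}$ preserves $\mathcal A$. If $X\in\Lk_k$, then Theorem~\ref{thm:lus}(b) and Cauchy--Binet show that $\psi_\lambda(X)$ has $\Delta_{I,J}>0$ whenever $I\le J$ and $|I|\le k$. The minors with $I\not\le J$ vanish on all of $\mathcal A$. So $\psi_\lambda$ maps $\Lk_k$ into its interior in $\mathcal A$.

Put $Z=\exp(-N)X$. Then $\psi_\lambda$ replaces $Z$ by $Z^{(\lambda)}$. The coordinates $\operatorname{sgn}(z_{ij})|z_{ij}|^{1/(j-i)}$, for $i<j$, identify $\mathcal A$ homeomorphically with a vector space on which $\psi_\lambda$ is multiplication by $\lambda$. The origin is thus interior to the compact set $\Lk_k$, and each ray from it meets the boundary exactly once. Radial rescaling gives a homeomorphism with the unit ball.
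\end{proof}

San Martin and Santana \cite{SS} relate the homotopy type of a broad class of connected semigroups to that of a compact subgroup, and connectedness of the positive-determinant part of $G_1$ follows from \cite{RS}. The next theorem gives a direct computation for $G_k$, with no connectedness hypothesis.

\begin{theorem}\label{thm:homotopy}
The set $G_k^+$ of invertible $k$-positive matrices is homeomorphic to $\R^{k(2n-k)}\times GL_{n-k}(\R)$, and its inclusion in $G_k$ is a homotopy equivalence. Hence $G_k$ is homotopy equivalent to $O(n-k)$, and it has exactly two path components when $k<n$.
\end{theorem}
\begin{proof}
Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $N+N^T$, with eigenvalues $\lambda_1>\dots>\lambda_n$. By Perron's theorem applied to $\bigwedge^rE_1$, we can choose their signs so that each $\omega_r=v_1\wedge\dots\wedge v_r$ has positive coordinates. Put $\mu_r(X)=\langle\omega_r,(\bigwedge^rX)\omega_r\rangle$. This is the $r$th leading principal minor of $X$ in the basis $(v_i)$. Let
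\[
\Omega=\{X\in GL_n(\R):\mu_1(X),\dots,\mu_k(X)>0\}.
\]
Then $G_k$ is a closed subset of $\Omega$, and $G_k^+$ is an open subset. Performing $k$ steps of Gaussian elimination in the basis $(v_i)$ gives $\Omega\cong\R^{k(2n-k)}\times GL_{n-k}(\R)$.

The flow $\phi_t(X)=E_tXE_t$, $t\in\R$, multiplies the $(i,j)$ entry in this basis by $e^{t(\lambda_i+\lambda_j)}$. It preserves $\Omega$, and $\phi_t(G_k)\subseteq G_k^+$ for $t>0$. Let $X\in\Omega$. For $r\le k$ and $t\to\infty$,
\[
e^{-2t(\lambda_1+\dots+\lambda_r)}\textstyle\bigwedge^r\phi_t(X)\longrightarrow\mu_r(X)\,\omega_r\omega_r^T,
\]
so $\phi_t(X)\in G_k^+$ for large $t$. As $t\to-\infty$, the ratio $\|\phi_t(X)\|/\mu_1(\phi_t(X))$ tends to infinity, because $X$ has a nonzero entry other than $(1,1)$ in this basis. That ratio is bounded on nonzero matrices with nonnegative entries, since $v_1$ is positive. So $\phi_t(X)\notin G_k$ for very negative $t$.

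Thus $\theta(X)=\min\{t:\phi_t(X)\in G_k\}$ is well defined. It is continuous, because the sets $\{\theta>t\}=\phi_{-t}(\Omega\setminus G_k)$ and $\{\theta<t\}=\phi_{-t}(G_k^+)$ are open. Hence $(X,t)\mapsto\phi_t(X)$ is a homeomorphism $\theta^{-1}(0)\times\R\to\Omega$. Under it, $G_k$ corresponds to $t\ge0$ and $G_k^+$ to $t>0$. All the assertions follow.
\end{proof}

Some questions remain. Are the CW-complexes of Theorem~\ref{thm:closure}(a) regular for $k=2$ and $k=n-2$, as they are for $k=n$? Which $k$-irreducible matrices are products of other generators? An answer to the second question would be the first step toward a minimal generating set and a presentation of $G_k$.

\begin{thebibliography}{99}

\bibitem{AG} M.~Adm and J.~Garloff, \emph{Characterization, perturbation, and interval property of certain sign regular matrices}, Konstanzer Schriften in Mathematik, no.~395 (2020).

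\bibitem{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996), 49--149.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{dBP} C.~de Boor and A.~Pinkus, \emph{The approximation of a totally positive band matrix by a strictly banded totally positive one}, Linear Algebra Appl. \textbf{42} (1982), 81--98.

\bibitem{BCM} A.~Brosowsky, S.~Chepuri, and A.~Mason, \emph{Parametrizations of $k$-nonnegative matrices: cluster algebras and $k$-positivity tests}, arXiv:1712.05037.

\bibitem{CKST} S.~Chepuri, N.~Kulkarni, J.~Suk, and E.~Tang, \emph{Factorizations of $k$-nonnegative matrices}, arXiv:1710.10867v1 (2017).

\bibitem{EHS} A.~Engstr\"om, P.~Hersh, and B.~Sturmfels, \emph{Toric cubes}, Rend. Circ. Mat. Palermo \textbf{62} (2013), 67--78.

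\bibitem{FJ} S.~M.~Fallat and C.~R.~Johnson, \emph{Totally nonnegative matrices}, Princeton University Press, 2011.

\bibitem{FJS} S.~Fallat, C.~R.~Johnson, and A.~D.~Sokal, \emph{Total positivity of sums, Hadamard products and Hadamard powers: results and counterexamples}, Linear Algebra Appl. \textbf{520} (2017), 242--259; corrigendum, \textbf{613} (2021), 393--396.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{GKL} P.~Galashin, S.~N.~Karp, and T.~Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. \textbf{397} (2022), 108123.

\bibitem{Her} P.~Hersh, \emph{Regular cell complexes in total positivity}, Invent. Math. \textbf{197} (2014), 57--114.

\bibitem{LL} S.~Launois and T.~H.~Lenagan, \emph{Efficient recognition of totally nonnegative matrix cells}, arXiv:1207.3613.

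\bibitem{Lus} G.~Lusztig, \emph{Total positivity in reductive groups}, Lie theory and geometry, Progr. Math., vol.~123, Birkh\"auser, 1994, 531--568.

\bibitem{Pin} A.~Pinkus, \emph{Zero minors of totally positive matrices}, Electron. J. Linear Algebra \textbf{17} (2008), 532--542.

\bibitem{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{PSW} A.~Postnikov, D.~Speyer, and L.~Williams, \emph{Matching polytopes, toric geometry, and the totally non-negative Grassmannian}, J. Algebraic Combin. \textbf{30} (2009), 173--191.

\bibitem{RS} J.~Ribeiro Gon\c{c}alves Filho and L.~A.~B.~San Martin, \emph{The compression semigroup of a cone is connected}, Port. Math. \textbf{60} (2003), no.~3.

\bibitem{SS} L.~A.~B.~San Martin and A.~J.~Santana, \emph{The homotopy type of Lie semigroups in semi-simple Lie groups}, Monatsh. Math. \textbf{136} (2002), 151--173.

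\bibitem{Ska} M.~Skandera, \emph{Inequalities in products of minors of totally nonnegative matrices}, J. Algebraic Combin. \textbf{20} (2004), 195--211.

\end{thebibliography}
\end{document}
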